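\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{Theo}{Theorem}
\newtheorem*{Theo*}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Le}{Lemma}
\newtheorem{Rk}{Remark}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem*{Ex}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OG}{\mathrm{OG}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Zd}{\mathcal{Z}_{\mathrm{dim}}}
\newcommand{\Sp}{\mathcal{S}}

\title{The positive orthogonal Grassmannian, free-fermionic dimers and canonical forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the totally nonnegative orthogonal Grassmannian $\OG_{\ge0}(n,2n)$, which is also the space of boundary correlations of planar Ising models. We prove that this space and all its cells are positive geometries in the sense of Arkani-Hamed, Bai and Lam. The canonical form of a cell is a logarithmic volume form multiplied by the partition function of a free-fermionic dimer model. Its uniqueness is obtained by following poles through cube flips. For the top cell we get a closed formula, whose numerator is the probability that all boundary spins agree.
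\end{abstract}

\section{Introduction}

In 2017 Arkani-Hamed, Bai and Lam defined \emph{positive geometries} \cite{ABL}. These are semialgebraic regions of projective varieties that carry a \emph{canonical form}: a unique rational form of top degree with simple poles along the boundary, whose residues are the canonical forms of the boundary components. For the segment $[0,1]$ this form is $dt/(t(1-t))$. For a less obvious example, take three spins on the boundary of a planar ferromagnetic Ising model. Their correlations fill the part of $[0,1]^3$ where $m_{jk}\ge m_{jl}m_{kl}$ for $\{j,k,l\}=\{1,2,3\}$, and the form is
\begin{equation}\label{eq:three}
\frac{(1+m_{12}+m_{13}+m_{23})\;dm_{12}\wedge dm_{13}\wedge dm_{23}}
{(m_{12}-m_{13}m_{23})(m_{13}-m_{12}m_{23})(m_{23}-m_{12}m_{13})}.
\end{equation}

With $n$ boundary spins, Galashin and Pylyavskyy \cite{GP} identified the closure of the set of correlation matrices with the totally nonnegative orthogonal Grassmannian $\OG_{\ge0}(n,2n)$. This space had been introduced for the scattering amplitudes of ABJM theory \cite{HW,HWX}. Its cells are indexed by the perfect matchings of $2n$ points. The question we settle is whether it is a positive geometry.

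Here is what was known. Polytopes and the totally nonnegative Grassmannian are positive geometries \cite{ABL,Lam}; the second case rests on the geometry of positroid varieties \cite{KLS}. Brown and Dupont gave a Hodge-theoretic approach to the subject \cite{BD}, and Koefler, Pavlov and Sinn recently treated the $m=2$ amplituhedron \cite{KPS}. In physics $\OG_{\ge0}(n,2n)$ is used as a positive geometry \cite{HKWZ,HKZ}, and its cells are given the forms $\bigwedge d\log\tan\theta_e$, corrected by a Jacobian attached to closed loops \cite{HW,HWX}. El Maazouz and Mandelshtam verified the axioms for the quadrics $\OG_{\ge0}(1,N)$ \cite{EM}. We know of no proof for $\OG_{\ge0}(n,2n)$ with general $n$. Three things go wrong when one imitates the ordinary Grassmannian:
\begin{itemize}
\item the boundary is not an anticanonical divisor, so the form has a numerator, as in \eqref{eq:three};
\item the parametrizations of cells by Ising couplings are in general not birational;
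\item the axioms ask for uniqueness on every boundary stratum, and on a possibly singular variety this does not follow from unirationality.
\end{itemize}

\medskip

Our starting point is Melotti's work \cite{Mel} on Kashaev's recurrence \cite{Kas,KP}. He considers dimers with \emph{free-fermionic} weights $a^2+b^2=1$ on a decorated quadrangulation, whose squared partition function is that of the $C^{(1)}_2$ loop model. He shows that this partition function, suitably normalized, is unchanged by a \emph{cube flip}, and obtains global statements by flipping until they become evident. We use both ideas. The dimer partition function turns out to be the density that makes the logarithmic volume invariant under flips (Remark~\ref{rk:kashaev}), and it is the missing numerator. Uniqueness is proved by carrying the regularity of a differential form along a sequence of flips.

We prove the following; the precise statements are Theorems~\ref{th:formula} and~\ref{th:main}.

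\begin{Theo*}
For every $n$, the space $\OG_{\ge0}(n,2n)$ and each of its cells are positive geometries. If a cell is parametrized by a reduced Ising network with $\sin\theta_e=\tanh 2J_e$, its canonical form is
\[
2^{-n}\,\Zd(\theta)\ \bigwedge_e\frac{d\theta_e}{\sin\theta_e\cos\theta_e},
\]
where $\Zd$ is the partition function of the free-fermionic dimer model with free boundary conditions.
\end{Theo*}

Poles and residues are taken on normalizations throughout (Section~\ref{sec:pg}); we neither use nor prove that the strata are normal.

For the whole space the form can be written directly in terms of the correlations; see Theorem~\ref{th:top}.

\begin{Theo*}
The canonical form of $\OG_{\ge0}(n,2n)$ is a nonzero constant multiple of
\[
\mathbf P(\sigma_1=\dots=\sigma_n)\ \frac{\bigwedge_{j<k}dm_{jk}}{\Delta_1\cdots\Delta_n},
\]
where the $\Delta_i$ are the cyclically consecutive Pl\"ucker coordinates.
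\end{Theo*}

The denominator is the one in Lee's Grassmannian integral for ABJM amplitudes \cite{Lee}. Here is the plan:
\begin{itemize}
\item In Section~\ref{sec:models} we define the objects and find the complex fibers of the Ising parametrization.
\item In Section~\ref{sec:form} we construct the form as a push-forward, following a heuristic of \cite{ABL}, and express it with dimers.
\item In Section~\ref{sec:flip} we use cube flips to show that the strata carry no holomorphic form of top degree.
\item In Section~\ref{sec:res} we compute poles and residues, and prove the two theorems above.
\end{itemize}

\section{Ising diagrams and the orthogonal Grassmannian}\label{sec:models}

\subsection{Positive geometries}\label{sec:pg}

Let $Y$ be an irreducible complex projective variety of dimension $d$, defined over $\R$, and let $P\subset Y(\R)$ be an oriented semialgebraic set of dimension $d$. Let $\widetilde Y$ be the normalization of $Y$. We lift to $\widetilde Y(\R)$ the interior of $P$ in the smooth locus of $Y$, and call $\widetilde P$ the closure of this lift.

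A \emph{boundary component} is a prime divisor $D\subset\widetilde Y$ such that $P_D=D\cap\partial\widetilde P$ has dimension $d-1$. Let $z$ be a local equation of $D$ that is nonnegative on $\widetilde P$. We orient $P_D$ so that $\eta$ is positive on $P_D$ when $dz\wedge\eta$ is positive on $\widetilde P$, and we use the convention $\Res_D(\frac{dz}z\wedge\eta)=\eta|_D$.

\begin{Def}[\cite{ABL,Lam}]
An oriented point is a positive geometry, with canonical form $\pm1$ according to its orientation. For $d>0$, the pair $(Y,P)$ is a \emph{positive geometry} if every $(D,P_D)$ is one, and if there is a unique nonzero rational $d$-form $\Omega$ on $\widetilde Y$ such that:
\begin{itemize}
\item the poles of $\Omega$ are simple and lie along the boundary components;
\item for each of them, $\Res_D\Omega$ is the canonical form of $(D,P_D)$.
\end{itemize}
\end{Def}

The varieties in \cite{ABL} are assumed to be normal. Passing to the normalization at each step changes nothing in that case.

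\subsection{The Ising model on a diagram}

\begin{Def}
Place points $1,\dots,2n$ counterclockwise on the boundary circle of a disk. A \emph{diagram} $M$ is a family of $n$ simple arcs in the disk, called \emph{chords}, that join these points in pairs and meet only at transverse double points, called \emph{crossings}. The pairing is the \emph{matching} $\tau$ of $M$. The diagram is \emph{reduced} if any two chords cross at most once.
\end{Def}

From now on $M$ is reduced, $E$ is its set of crossings and $d=|E|$. The chords cut the disk into \emph{regions}. A region is \emph{interior} if it does not touch the circle. The four regions at a crossing are distinct. Regions and crossings correspond to the vertices and faces of the quadrangulations of \cite{Mel}.

We color the regions black and white in checkerboard fashion, so that the region $v_j$ along the arc $(2j-1,2j)$ is black. Some of the $v_j$ may coincide. Let $V$ be the set of black regions. Each crossing joins two of them, which defines a plane graph $G=(V,E)$. For $s\in\{\pm1\}^V$, let $s_e$ be the product of the spins at the two ends of $e$. For $\sigma\in\{\pm1\}^n$ we set
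\[
Z(\sigma;t)=\sum_{s\,:\ s(v_j)=\sigma_j\ \forall j}\ \prod_{e\in E}(1+t_es_e).
\]
As a function of $\sigma$, it belongs to the space $\Sp$ of functions that are invariant under $\sigma\mapsto-\sigma$. Writing $\sigma_S=\prod_{j\in S}\sigma_j$, we have the high temperature expansion
\[
Z=2^{|V|-n}\sum_{S}z_S\,\sigma_S,\qquad z_S=\sum_{\xi}\prod_{e\in\xi}t_e,
\]
where $\xi$ runs over the subgraphs of $G$ with boundary $\sum_{j\in S}v_j$ modulo $2$. For $t_e=\tanh J_e$, the ratio $z_S/z_\emptyset$ is the correlation $\langle\sigma_S\rangle$. We write $m_{jk}=\langle\sigma_j\sigma_k\rangle$.

Let $B_M=(\PP^1)^E$. The \emph{Ising map} is the rational map
\[
\Phi_M:B_M\dashrightarrow\PP(\Sp),\qquad t\mapsto[Z(\cdot\,;t)].
\]
It is regular at every point of the cube $[0,1]^E$, where $z_\emptyset\ge1$.

A \emph{facet} of $B_M$ is a divisor $\{t_e=0\}$ or $\{t_e=1\}$, and a \emph{face} is a nonempty intersection of facets. To a facet $F$ we associate the diagram $M_F$ in which $e$ is uncrossed. For $t_e=0$ we merge the two white regions at $e$, which deletes the edge $e$ of $G$. For $t_e=1$ we merge the two black ones, which contracts it. If $M_F$ is reduced, then $F=B_{M_F}$ and $\Phi_M|_F=\Phi_{M_F}$.

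\subsection{Spinors}

We use the spinor formalism of the Ising model \cite{Kau}. On functions of $\sigma$, let $\sigma_j$ act by multiplication and let $\mu_j$ reverse the $j$-th spin. The operators
\[
\gamma_{2j-1}=\mu_1\cdots\mu_{j-1}\sigma_j,\qquad \gamma_{2j}=\mu_1\cdots\mu_{j-1}\sigma_j\mu_j
\]
anticommute, and $\gamma_i^2=(-1)^{i+1}$. For $1\le i<2n$ we put $h_i=\gamma_i\gamma_{i+1}$, so that
\[
h_{2j-1}=\mu_j,\qquad h_{2j}=\sigma_j\sigma_{j+1}.
\]
For a nonzero $Z\in\Sp$, the space
\[
X(Z)=\Big\{x\in\C^{2n}:\ \sum_i x_i\gamma_iZ=0\Big\}
\]
is isotropic for $\sum(-1)^ix_i^2$, and so has dimension at most $n$. The classes $[Z]$ for which the dimension is $n$ form a smooth variety $\OG\subset\PP(\Sp)$. The map $[Z]\mapsto X(Z)$ identifies it with one of the two components of the isotropic Grassmannian \cite{Che}.

In \cite{GP}, a correlation matrix $m$ is sent to the row span of the $n\times2n$ matrix $\widetilde m$ given by
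\[
\widetilde m_{j,2j-1}=\widetilde m_{j,2j}=1,\qquad
\widetilde m_{j,2k-1}=-\widetilde m_{j,2k}=(-1)^{j+k+\mathbf 1(j<k)}m_{jk}\quad(j\ne k).
\]
Taking the coefficients of $\sigma_1,\dots,\sigma_n$ in $\sum x_i\gamma_iZ=0$ shows that, for $[Z]\in\OG$ with $z_\emptyset\neq0$, this row span is $X(Z)$ up to fixed changes of sign of the coordinates. We make this identification. The next result describes the space we study.

\begin{Theo*}[\cite{GP}]
The space $\OG_{\ge0}(n,2n)$ is the disjoint union of cells $C_\tau$ indexed by matchings, and $C_\tau=\Phi_M((0,1)^E)$ for any reduced diagram $M$ with matching $\tau$. The cell of the matching $\tau_0:i\leftrightarrow i+n$ is dense.
\end{Theo*}

We denote by $Y_\tau$ the Zariski closure of $C_\tau$. It is also the closure of the image of $\Phi_M$.

\subsection{Fibers of the Ising map}

For each region $\rho$ we define an involution $\iota_\rho$ of $B_M$. It changes only the coordinates $t_e$ at the corners of $\rho$, by $t_e\mapsto-t_e$ if $\rho$ is black and by $t_e\mapsto1/t_e$ if $\rho$ is white. These involutions commute. We also define an operator $A_\rho$ on $\Sp$. If $\rho$ is black, it is the product of the $\mu_j$ over the arcs $(2j-1,2j)$ that border $\rho$. If $\rho$ is white, it is the product of the $\sigma_j\sigma_{j+1}$ over the arcs $(2j,2j+1)$ that border $\rho$, with cyclic indices.

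\begin{Le}\label{le:sym}
We have $Z(\cdot\,;\iota_\rho t)=A_\rho Z(\cdot\,;t)$ if $\rho$ is black, and $Z(\cdot\,;\iota_\rho t)=\big(\prod_{e\text{ corner of }\rho}t_e^{-1}\big)A_\rho Z(\cdot\,;t)$ if $\rho$ is white. In particular $A_\rho$ preserves $Y_\tau$, and $\Phi_M\circ\iota_\rho=\Phi_M$ when $\rho$ is interior.
\end{Le}

\begin{proof}
If $\rho$ is black, reverse its spin in the sum. If $\rho$ is white, use $1+t_e^{-1}s_e=t_e^{-1}s_e(1+t_es_e)$. In the product of the $s_e$ around $\rho$, the spins cancel in pairs, except those at the ends of the arcs of the circle that border $\rho$.
\end{proof}

Let $\Gamma_M=(\mathbb Z/2)^{\{\text{interior regions}\}}$, acting on $B_M$ through the $\iota_\rho$, and let
\[
U_M=\big(\PP^1\setminus\{0,1,-1,\infty\}\big)^E.
\]
For $J\subset\{1,\dots,2n\}$, let $\C^J$ be the span of the basis vectors $\epsilon_i$, $i\in J$. The proof below removes boundary crossings one at a time, as in the inverse problems of \cite{CIM,GP}, but with complex weights.

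\begin{Le}\label{le:fiber}
For $t\in U_M$ the function $Z=Z(\cdot\,;t)$ is nonzero, and for every cyclic interval $J$, including the full one,
\begin{equation}\label{eq:rank}
\dim\big(X(Z)\cap\C^J\big)=\#\{\text{chords with both ends in }J\}.
\end{equation}
The group $\Gamma_M$ acts faithfully, and the fibers of $\Phi_M$ on $U_M$ are its orbits.
\end{Le}

\begin{proof}
We use induction on $n+d$. For $n=1$, $Z$ is constant and $X(Z)=\C(\epsilon_1-\epsilon_2)$.

\subsubsection*{Step 1: two cases}
The connected components of the union of the chords induce a noncrossing partition of the points. So one component has a set of ends that is an interval of $\{1,\dots,2n\}$. If it is a single chord, this chord joins some $i$ to $i+1$ and is not crossed. Otherwise the component bounds at least three triangles with one side on the circle; see \cite{CIM}, or \cite[Lemma~6]{Mel} for the dual statement. At most one of them lies between the last and the first end of the component. Hence there is $i<2n$ such that the chords from $i$ and $i+1$ have the same first crossing.

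\subsubsection*{Step 2: an uncrossed chord}
Let $M'$ be obtained by erasing the chord $(i,i+1)$, and let $Z'$ be its function. If $i=2j-1$, then $Z=Z'$ does not depend on $\sigma_j$. If $i=2j$, then $Z=\mathbf 1(\sigma_j=\sigma_{j+1})Z'$. In both cases $h_iZ=Z$, and the linear injection $Z'\mapsto Z$ intertwines the operators $\gamma$ of $M'$ with the $\gamma_k$, $k\ne i,i+1$. Therefore $X(Z)=X(Z')\oplus\C(\epsilon_i\pm\epsilon_{i+1})$. Since $U_M=U_{M'}$ and $\Gamma_M=\Gamma_{M'}$, all the claims follow.

\subsubsection*{Step 3: a boundary crossing, ranks}
Let $e$ be the common first crossing, and let $\rho$ be the region opposite to the triangle at $e$. Let $M'$ be obtained by uncrossing $e$ so that the triangle merges with $\rho$. It is reduced. Its matching satisfies $\tau'(i)=\tau(i+1)$ and $\tau'(i+1)=\tau(i)$, and its chords from $i$ and $i+1$ do not cross. From the definition of $Z$ we get, up to a nonzero scalar,
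\begin{equation}\label{eq:peel}
Z=(1+uh_i)Z',\qquad
u=t_e\ \text{ if $i$ is even},\qquad u=\frac{1-t_e}{1+t_e}\ \text{ if $i$ is odd}.
\end{equation}
Here $u\notin\{0,1,-1,\infty\}$, so $1+uh_i$ is invertible and $Z\ne0$. Conjugating the $\gamma_k$ by this operator gives $X(Z)=gX(Z')$, where $g$ fixes $\epsilon_k$ for $k\ne i,i+1$ and acts on $\C^{\{i,i+1\}}$ by
\[
\frac1{1-u^2}\begin{pmatrix}1+u^2&\pm2u\\ \pm2u&1+u^2\end{pmatrix},
\]
with signs that depend only on $i$.

If $J$ contains both or neither of $i$ and $i+1$, then $g$ preserves $\C^J$ and \eqref{eq:rank} follows by induction. Suppose that $J=K\cup\{i\}$, where $K$ is a possibly empty cyclic interval that ends at $i-1$ and avoids $i$ and $i+1$. Let $L_K$ be the projection of $X(Z)\cap\C^{K\cup\{i,i+1\}}$ to $\C^{\{i,i+1\}}$, and define $L'_K$ in the same way from $Z'$. Then $L_K=gL'_K$, and
\[
\dim\big(X(Z)\cap\C^J\big)=\dim\big(X(Z)\cap\C^K\big)+\dim(L_K\cap\C\epsilon_i).
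\]
Going backwards from $i$, one meets $\tau'(i)$ before $\tau'(i+1)$. By induction, $L'_K$ is therefore $0$, $\C\epsilon_i$ or the whole plane, according as $K$ contains none of these two points, only $\tau'(i)$, or both. As $g\epsilon_i\notin\C\epsilon_i$, we have $\epsilon_i\in L_K$ exactly when $K$ contains $\tau'(i+1)=\tau(i)$. This proves \eqref{eq:rank} for $J$. Intervals that contain $i+1$ but not $i$ are treated by the mirror argument.

\subsubsection*{Step 4: a boundary crossing, fibers}
The interior regions of $M'$ are those of $M$ other than $\rho$. Their involutions fix $t_e$, because the three regions at $e$ other than $\rho$ touch the circle. On the other hand $\iota_\rho$ changes $u$ into $1/u$. Faithfulness follows by induction.

Let $t,\hat t\in U_M$ have the same image. When $K$ starts at $\tau'(i)$, the line $L_K=\C g\epsilon_i$ has slope $\pm2u/(1+u^2)$ and is determined by $X(Z)$. Hence $\hat u=u$ or $\hat u=1/u$. If $\hat u=u$, we cancel $1+uh_i$ in \eqref{eq:peel} and conclude by induction. If $\hat u=1/u$ and $\rho$ is interior, we apply $\iota_\rho$ and are back to the previous case.

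It remains to exclude $\hat u=1/u$ when $\rho$ touches the circle. Since $1+u^{-1}h_i=u^{-1}h_i(1+uh_i)$, the function $\hat Z'$ would be proportional to $h_iZ'$. So it suffices to find an operator that fixes all the functions $Z'$ of $M'$ and anticommutes with $h_i$. In $M'$, the merged region borders the arc $(i,i+1)$ and a second arc. If $i=2j-1$, this means that $v_j=v_k$ for some $k\ne j$, and we take $\sigma_j\sigma_k$. If $i=2j$, the merged region splits the graph into two parts with no edge between them, one containing $v_j$ and the other $v_{j+1}$. We then take the product of the $\mu_k$ over the $v_k$ of one part.
\end{proof}

\begin{Prop}\label{prop:basic}
Let $M$ be reduced, with matching $\tau$.
\begin{enumerate}
\item The variety $Y_\tau\subset\OG$ has dimension $d$, and $\C(B_M)/\C(Y_\tau)$ is a Galois extension with group $\Gamma_M$.
\item The map $\Phi_M$ is injective on $(0,1)^E$.
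\item If $M'$ is reduced with matching $\tau'\ne\tau$, then $\Phi_M(U_M)\cap\Phi_{M'}(U_{M'})=\emptyset$ and $Y_\tau\ne Y_{\tau'}$.
\end{enumerate}
\end{Prop}

\begin{proof}
The first item holds because the general fiber is an orbit. For the second, note that $-t$, $1/t$ and $-1/t$ lie outside $(0,1)$ when $t\in(0,1)$. For the third, the numbers \eqref{eq:rank} determine $\tau$, and $\Phi_M(U_M)$ contains a dense open subset of $Y_\tau$.
\end{proof}

\section{The dimer form}\label{sec:form}

We fix an order on $E$. This orients the cube, and hence $C_\tau$. The canonical form of the cube is
\[
\omega_M=\bigwedge_{e\in E}\frac{dt_e}{t_e(1-t_e)}.
\]
Let $\Omega_M$ be its push-forward, or trace, under $\Phi_M$. By Proposition~\ref{prop:basic}, this is the rational form on $Y_\tau$ such that
\[
\Phi_M^*\Omega_M=\sum_{\iota\in\Gamma_M}\iota^*\omega_M .
\]

We now recall the dimer model of \cite[Section~2]{Mel}, with free boundary conditions. Every crossing is replaced by a $4$-cycle called a \emph{city}, and the edges of the diagram become \emph{roads} of weight $1$. The two city edges in the white corners of $e$ have weight $a_e$ and the other two have weight $b_e$, where
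\[
a_e=\sin\theta_e=\frac{2t_e}{1+t_e^2},\qquad b_e=\cos\theta_e=\frac{1-t_e^2}{1+t_e^2}.
\]
A configuration is a set of edges that covers every city vertex exactly once, with no condition at the points of the circle. Let $\Zd$ be the sum of the weights of all configurations.

\begin{Theo}\label{th:formula}
Let $\Lambda=\bigwedge_e\frac{dt_e}{t_e(1-t_e^2)}$. Then
\[
\Phi_M^*\Omega_M\;=\;z_\emptyset(t)\,Z(+,\dots,+;t)\,\Lambda\;=\;2^{-n}\,\Zd\bigwedge_e\frac{d\theta_e}{\sin\theta_e\cos\theta_e}.
\]
In particular $\Omega_M\ne0$.
\end{Theo}

\begin{proof}
\emph{First expression.} An element of $\Gamma_M$ consists of a set of interior black regions and a set of interior white regions. The first set is a spin configuration $s$ equal to $+1$ on all the $v_j$. The interior white regions are the bounded faces of $G$, so the second set corresponds, through its boundary, to an even subgraph $\xi$ of $G$. The element sends $t_e$ to $s_et_e$ if $e\notin\xi$ and to $s_e/t_e$ if $e\in\xi$.

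With $\lambda=dt/(t(1-t^2))$ we have $dt/(t(1-t))=(1+t)\lambda$. The pull-backs of this form under these two substitutions are $(1+s_et)\lambda$ and $s_et(1+s_et)\lambda$. Since $\prod_{e\in\xi}s_e=1$, we get
\[
\sum_\iota\iota^*\omega_M=\Big(\sum_\xi\prod_{e\in\xi}t_e\Big)\Big(\sum_s\prod_e(1+s_et_e)\Big)\Lambda .
\]

\emph{Second expression.} We also have
\[
\frac{dt_e}{t_e(1-t_e)}=\frac{1+a_e+b_e}{2}\;d\log\frac{a_e}{b_e},\qquad d\log\frac{a_e}{b_e}=\frac{d\theta_e}{\sin\theta_e\cos\theta_e}.
\]
The involution of a black region changes the sign of $a_e$ at its corners, and that of a white region changes the sign of $b_e$. Both preserve $d\log(a_e/b_e)$. We expand $\prod_e(1+a_e+b_e)$. When $a_e$ is chosen we mark the two black corners of $e$, and when $b_e$ is chosen we mark the two white ones. The sum over $\Gamma_M$ keeps the terms in which every interior region has an even number of marks, and multiplies them by $|\Gamma_M|$. Let $N$ be the sum of these terms.

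In a dimer configuration, mark a corner when exactly one of its two roads is occupied. A city with all roads occupied has weight $1$, and a city with no road occupied has total weight $a_e^2+b_e^2=1$. Any other city has weight $a_e$ with its black corners marked, or weight $b_e$ with its white corners marked. A set of marks of this kind comes from a set of roads if and only if every interior region has an even number of marks. It then comes from $2^\kappa$ such sets, where $\kappa$ is the number of connected components of the union of the chords. Thus $\Zd=2^\kappa N$.

The union of the chords has $2d+n$ edges and $d+2n$ vertices, so there are $d-n+\kappa$ interior regions. Hence $2^{-d}|\Gamma_M|N=2^{-n}\Zd$.
\end{proof}

The equality of the two expressions is an instance of the bosonization of the Ising model \cite{Dub,GP}.

\begin{Rk}\label{rk:kashaev}
The role of $\Zd$ can be foreseen from \cite{Mel}, whose notation we use in this remark only. By Theorems 1 and 2 of that paper, a cube flip governed by Kashaev's recurrence satisfies
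\[
XYZ\,\Zd/g=X_1Y_2Z_3\,\Zd'/g_{123}.
\]
The derivatives of Kashaev's polynomial with respect to $g_{123}$ and $g$ are $4XYZ$ and $4X_1Y_2Z_3$. So when the six outer variables are fixed,
\[
\Zd\;d\log g=-\,\Zd'\;d\log g_{123}.
\]
We will not need this identity: the invariance of $\Omega_M$ under flips will follow from uniqueness.
\end{Rk}

\section{Cube flips and holomorphic forms}\label{sec:flip}

\subsection{Obstructed facets}

Let $F$ be a facet at the crossing of two chords $p$ and $q$. We name their ends $p_1,q_1,p_2,q_2$ in cyclic order, so that $M_F$ joins $p_1$ to $q_1$ and $p_2$ to $q_2$. A facet is determined by the two chords and by this new pairing. This gives a correspondence between the facets of all reduced diagrams with matching $\tau$.

\begin{Def}
A chord \emph{obstructs} $F$ if it has one end in the open arc $(q_1,p_2)$ and the other in $(q_2,p_1)$. We denote by $k(F)$ the number of such chords.
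\end{Def}

The number $k(F)$ is the same for corresponding facets. A chord obstructs $F$ exactly when it crosses one of the two new chords twice. Hence $M_F$ is reduced if and only if $k(F)=0$.

\subsection{Cube flip}

When three chords bound a triangular region, a \emph{cube flip} moves one of them across the crossing of the other two. On $G$ it is a star-triangle move. Any two reduced diagrams with the same matching are related by flips \cite{CGV,CIM}. A facet is \emph{bad} for a flip if it belongs to two of the three chords and is obstructed by the third.

\begin{Le}\label{le:flip}
Let $M$ and $M'$ differ by a flip. There are a smooth variety $W$ of dimension $d$ and dominant rational maps $\pi:B_M\dashrightarrow W$, $\pi':B_{M'}\dashrightarrow W$ and $\Psi:W\dashrightarrow Y_\tau$, with $\Phi_M=\Psi\pi$ and $\Phi_{M'}=\Psi\pi'$, such that the following holds for every facet $F$ of $B_M$. The map $\pi$ is regular at the generic point of $F$, the map $\Psi$ is regular at its image $w$, and:
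\begin{enumerate}
\item if $F$ is not bad and $F'$ is the corresponding facet of $B_{M'}$, then $\pi$ and $\pi'$ are \'etale at the generic points of $F$ and $F'$, and both send them to $w$;
\item if $F$ is bad, there are two facets $F'_1,F'_2$ of $B_{M'}$, at different crossings and with $k(F'_1),k(F'_2)<k(F)$, such that $\pi'$ is \'etale at the generic point of $F'_1\cap F'_2$ and sends it to $w$.
\end{enumerate}
\end{Le}

The proof is a computation with three crossings, given in Appendix~\ref{app:flip}.

\begin{Le}\label{le:path}
If $k(F)>0$, there is a sequence of flips starting from $M$ such that the facet corresponding to $F$ is bad for the last flip, and for none of the others.
\end{Le}

\begin{proof}
Let $F$ belong to $p$ and $q$, and let $r$ obstruct it. Draw $\tau$ with straight chords so that $p,q,r$ are concurrent, and perturb the ends. This gives reduced diagrams in which $r$ passes on either side of the crossing of $p$ and $q$. Join $M$ by flips to one of them in which the side is not the same as in $M$. The side can only change at a flip of $p,q,r$, for which the facet is bad. We stop at the first flip for which it is bad.
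\end{proof}

\begin{Prop}\label{prop:contract}
The image $\Phi_M(F)$ of a facet has dimension $d-1$ if $k(F)=0$, and at most $d-2$ otherwise.
\end{Prop}

\begin{proof}
If $k(F)=0$, apply Proposition~\ref{prop:basic} to $M_F$. Otherwise follow the flips of Lemma~\ref{le:path}. By the first item of Lemma~\ref{le:flip}, the closure of the image does not change before the last flip. By the second item, it is then the closure of the image of a face of dimension $d-2$.
\end{proof}

\subsection{No holomorphic forms}

\begin{Theo}\label{th:unique}
If $d\ge1$, a rational $d$-form on $\widetilde Y_\tau$ with no pole along any prime divisor is zero.
\end{Theo}

\begin{proof}
Let $\mathcal H$ be the space of such forms. For $\eta\in\mathcal H$ and a reduced diagram $M$ with matching $\tau$, set $\eta_M=\Phi_M^*\eta$. We will show that $\eta_M$ has no pole on $B_M$. This is enough, since $(\PP^1)^d$ has no nonzero holomorphic $d$-form.

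We use two standard facts. On a smooth variety, a rational form is regular at a point if it is regular along all prime divisors through that point. And if a map is \'etale at a point, a form is regular at the image if and only if its pull-back is regular at the point.

\subsubsection*{Step 1: divisors that are not contracted}
As $B_M$ is smooth, $\Phi_M$ lifts to $\widetilde Y_\tau$ wherever it is regular. Suppose that it is regular at the generic point of a prime divisor whose image has dimension $d-1$. The lift sends this point to the generic point of a divisor of $\widetilde Y_\tau$, where $\widetilde Y_\tau$ is smooth and $\eta$ is regular. So $\eta_M$ is regular along the divisor. This applies to every prime divisor that meets $U_M$, since the fibers on $U_M$ are finite by Lemma~\ref{le:fiber}. It also applies to the facets with $k(F)=0$.

\subsubsection*{Step 2: the other facets}
We prove that $\eta_M$ is regular along $F$ by induction on $k(F)$, for all $M$ at once. Let $k(F)>0$, and follow the flips of Lemma~\ref{le:path}. At a flip for which $F$ is not bad, Lemma~\ref{le:flip} shows that $\eta_M$ is regular along $F$ if and only if $\Psi^*\eta$ is regular at $w$, if and only if $\eta_{M'}$ is regular along $F'$. So we may assume that $F$ is bad for a flip from $M$ to $M'$.

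A prime divisor of $B_{M'}$ that contains $F'_1\cap F'_2$ is $F'_1$, or $F'_2$, or meets $U_{M'}$. By the induction hypothesis and Step 1, $\eta_{M'}$ is regular along all of them. It is therefore regular at the generic point of $F'_1\cap F'_2$. As $\pi'$ is \'etale there, $\Psi^*\eta$ is regular at $w$. Pulling back by $\pi$, we find that $\eta_M$ is regular along $F$.

\subsubsection*{Step 3: the remaining divisors}
Only $\{t_e=-1\}$ and $\{t_e=\infty\}$ are left. They are the images of $\{t_e=1\}$ and $\{t_e=0\}$ under $\iota_\rho$, where $\rho$ is respectively a black and a white region at $e$. By Lemma~\ref{le:sym}, $A_\rho$ is an automorphism of $Y_\tau$, so $A_\rho^*\eta\in\mathcal H$, and $\iota_\rho^*\eta_M=(A_\rho^*\eta)_M$. We conclude by applying Steps 1 and 2 to $A_\rho^*\eta$.
\end{proof}

\section{Residues and canonical forms}\label{sec:res}

\subsection{Boundary components}

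Let $F$ be a facet with $k(F)=0$, and let $\tau_F$ be the matching of $M_F$. We denote by $\widetilde\Phi_M$ the lift of $\Phi_M$ to $\widetilde Y_\tau$, and by $D_F$ the prime divisor onto which it maps $F$. Different facets give different matchings $\tau_F$. By Proposition~\ref{prop:basic}, they also give different divisors $D_F$.

\begin{Le}\label{le:bir}
The finite map $D_F\to Y_{\tau_F}$ is birational. In particular, $D_F$ and $Y_{\tau_F}$ have the same normalization.
\end{Le}

\begin{proof}
We have $\C(Y_{\tau_F})\subset\C(D_F)\subset\C(F)$, and the first field is the fixed field of $\Gamma_{M_F}$. Functions on $D_F$ are invariant under the elements of $\Gamma_M$ that preserve $F$. So it suffices to show that each generator of $\Gamma_{M_F}$ is the restriction of such an element.

Let $\rho$ and $\rho'$ be the two regions merged at the crossing $e$ of $F$. An interior region of $M_F$ may be an interior region of $M$ other than $\rho,\rho'$. Its involution then preserves $F$, because $t\mapsto-t$ fixes $0$ and $t\mapsto1/t$ fixes $1$. Otherwise it is the union of $\rho$ and $\rho'$, both are interior, and we take $\iota_\rho\iota_{\rho'}$, which fixes $t_e$.
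\end{proof}

\begin{Le}\label{le:boundary}
The boundary components of $(Y_\tau,C_\tau)$ are the $D_F$ with $k(F)=0$. Up to a set of smaller dimension, the region in $D_F$ corresponds to $C_{\tau_F}$, oriented as the corresponding facet of the cube.
\end{Le}

\begin{proof}
Here $\widetilde P=\widetilde\Phi_M([0,1]^E)$. The map is injective on the open cube. By invariance of domain, it sends the open cube into the interior of $\widetilde P$, except possibly at singular points of $\widetilde Y_\tau$, which have codimension at least $2$. By Proposition~\ref{prop:contract}, $\partial\widetilde P$ is thus contained in the images of the open facets of the cube with $k(F)=0$, up to a set of dimension at most $d-2$.

Take a general point of such an open facet. By Propositions~\ref{prop:basic} and~\ref{prop:contract}, no other point of the closed cube has the same image. Near this point, there are real analytic coordinates in which $\widetilde\Phi_M$ reads $(z,x)\mapsto(z^\ell,x)$ for some $\ell\geq1$, and the cube is $\{z\ge0\}$. By compactness, $\widetilde P$ is locally a half-space bounded by $D_F$, and the boundary orientations agree.
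\end{proof}

\subsection{Poles}

\begin{Prop}\label{prop:poles}
On $\widetilde Y_\tau$, the form $\Omega_M$ has simple poles along the $D_F$ with $k(F)=0$, and no other pole. Moreover $\Res_{D_F}\Omega_M=\pm\Omega_{M_F}$, with the same sign as in $\Res_F\omega_M=\pm\omega_{M_F}$.
\end{Prop}

\begin{proof}
Let $\widehat B$ be the normalization of $\widetilde Y_\tau$ in the field $\C(B_M)$. It is finite over $\widetilde Y_\tau$ and birational to $B_M$. We first look for the poles of $\omega_M$ on $\widehat B$. Let $\nu$ be the valuation of a prime divisor of $\widehat B$, and let $K\subsetneq B_M$ be its center.

Suppose that $K$ is not a face. Near a general point of $K$, we can choose local coordinates that include equations $x_1,\dots,x_j$ of the facets containing $K$, and one more function $x_0$ that vanishes on $K$. On $B_M$ the poles of $\omega_M$ are the facets, and they are simple. So $\omega_M$ is locally a regular function times
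\[
x_0\;d\log x_0\wedge d\log x_1\wedge\dots\wedge d\log x_j\wedge dx_{j+1}\wedge\dots\wedge dx_{d-1}.
\]
Such a wedge product has at most a simple pole along $\nu$, and $\nu(x_0)>0$. Hence $\omega_M$ is regular along $\nu$.

Suppose now that $K$ is a face. Then $\Phi_M$ is regular at its generic point, so the center of $\nu$ on $Y_\tau$ is the closure of $\Phi_M(K)$. This center has dimension $d-1$, because $\widehat B\to Y_\tau$ is finite. By Proposition~\ref{prop:contract}, $K$ is a facet with $k(K)=0$, and $\nu$ is the valuation of this facet. Conversely, every such facet defines a prime divisor of $\widehat B$. So the poles of $\omega_M$ on $\widehat B$ are exactly these facets, and they are simple.

Above a general point of a prime divisor of $\widetilde Y_\tau$, the map from $\widehat B$ is a disjoint union of maps $(z,x)\mapsto(y,x)=(z^\ell,x)$. For a holomorphic function $f$, the trace of $f(z,x)\frac{dz}z\wedge dx$ under such a map is $(f(0,x)+O(y))\frac{dy}y\wedge dx$. Therefore $\Omega_M$ has at most simple poles, all along the $D_F$. Since $F$ is the only pole of $\omega_M$ above $D_F$, the residue along $D_F$ is the trace of $\Res_F\omega_M$ under $F\dashrightarrow D_F$. By Lemma~\ref{le:bir} this trace is $\pm\Omega_{M_F}$, which is nonzero.
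\end{proof}

\begin{Theo}\label{th:main}
For every matching $\tau$, the pair $(Y_\tau,C_\tau)$ is a positive geometry. For any reduced diagram $M$ with matching $\tau$, its canonical form for the orientation given by $\Phi_M$ is $\Omega_M$. In particular $(\OG,\OG_{\ge0}(n,2n))$ is a positive geometry.
\end{Theo}

\begin{proof}
We use induction on $d$. For $d=0$, $Y_\tau$ is a point and $\Omega_M=1$. Let $d\ge1$. By Lemmas~\ref{le:bir} and~\ref{le:boundary} and the induction hypothesis, every boundary component $D_F$ is a positive geometry. Its canonical form is $\pm\Omega_{M_F}$, where the sign is that of $F$ in the oriented boundary of the cube. This is also the sign in $\Res_F\omega_M=\pm\omega_{M_F}$. By Proposition~\ref{prop:poles}, the nonzero form $\Omega_M$ has the required poles and residues. The difference of two such forms has no pole, so it vanishes by Theorem~\ref{th:unique}.

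Finally, $Y_{\tau_0}$ has dimension $\binom n2$, so it is all of $\OG$.
\end{proof}

\subsection{The top cell}

We use three classical properties of the spinor variety $\OG\subset\PP(\Sp)$. Its canonical bundle is $\mathcal O(2-2n)$. The Pl\"ucker coordinates are sections of $\mathcal O(2)$. The chart $\{z_\emptyset\ne0\}$ is an affine space with coordinates $(m_{jk})_{j<k}$. On this chart $\langle\sigma_S\rangle$ is the Pfaffian of $(m_{jk})_{j<k\in S}$ \cite{GBK}.

Let $\Delta_i$ be the Pl\"ucker coordinate of index $\{i,\dots,i+n-1\}$.

\begin{Theo}\label{th:top}
For $n\ge2$, there is a constant $c_n\ne0$ such that the canonical form of $\OG_{\ge0}(n,2n)$ is
\[
\Omega=c_n\,\Big(\sum_{|S|\text{ even}}\langle\sigma_S\rangle\Big)\,\frac{\bigwedge_{j<k}dm_{jk}}{\Delta_1(\widetilde m)\cdots\Delta_n(\widetilde m)} .
\]
The sum equals $2^{n-1}\mathbf P(\sigma_1=\dots=\sigma_n)$.
\end{Theo}

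\begin{proof}
Let $M$ have matching $\tau_0$. There are $n$ unobstructed facets. With indices modulo $2n$, the $i$-th one creates the chords $(i,i+n-1)$ and $(i+n,i-1)$. By \eqref{eq:rank}, the minor $\Del_i$ vanishes on the corresponding divisor, where we write $\Del_i=\Delta_i$ for $1\le i\le n$. So the polar divisor of $\Omega$ is at most $H=\operatorname{div}(\Delta_1\cdots\Delta_n)$.

Consider the quadratic form $f(Z)=Z(+,\dots,+)\sum_\sigma Z(\sigma)$ on $\Sp$. By Theorem~\ref{th:formula}, $\Phi_M^*\Omega$ is a constant times $f(Z)\Lambda$. The involution $\iota_\rho$ preserves $\Lambda$ if $\rho$ is black, and multiplies it by $\prod_{e\text{ corner of }\rho}t_e^2$ if $\rho$ is white. With Lemma~\ref{le:sym}, this gives
\[
A^*\Omega=\frac{f\circ A}{f}\;\Omega
\]
for $A=A_\rho$, and hence for every $A$ in the group generated by the $A_\rho$.

For $\tau_0$, the operators $A_\rho$ include all the $\mu_j$ and all the $\sigma_j\sigma_{j+1}$. Each of them commutes or anticommutes with each $\gamma_i$. It therefore acts on $X(Z)$ by changing signs of coordinates, and preserves $H$. So the polar divisor of every $A^*\Omega$ is at most $H$.

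Up to constants, the quadratic forms $f\circ A$ include all the products $z_S\,Z(\sigma)$, and these have no common zero on $\PP(\Sp)$. It follows that $\Delta_1\cdots\Delta_n\,\Omega/f$ has no pole. It is a nonzero section of the canonical bundle twisted by $\mathcal O(2n-2)$. This bundle is trivial, so the section vanishes nowhere.

On the affine chart, any two trivializations of a line bundle differ by a constant. Hence the section is a constant multiple of $\bigwedge dm_{jk}$, the section $\Delta_i$ is a constant multiple of $\Delta_i(\widetilde m)$, and $f$ is a constant multiple of $\sum_S\langle\sigma_S\rangle$. The last claim comes from $\sum_S\langle\sigma_S\rangle=\langle\prod_j(1+\sigma_j)\rangle$.
\end{proof}

The zero divisor of $\Omega$ is thus supported on two hyperplane sections of the spinor variety. They are cut out by the partition functions with free and with plus boundary conditions.

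\begin{Ex}
Let $n=3$ and let $G$ be the star, so that $m_{jk}=t_jt_k$. Then $z_\emptyset=1$ and $Z(+,+,+)=2(1+m_{12}+m_{13}+m_{23})$. The Jacobian of $t\mapsto m$ is $\pm2t_1t_2t_3$, and $m_{jk}-m_{jl}m_{kl}=t_jt_k(1-t_l^2)$. Theorem~\ref{th:formula} then gives \eqref{eq:three}. With $x=m_{12}$ and $y=m_{13}$, its residue along $m_{23}=xy$ is
\[
\pm\frac{(1+x)(1+y)\,dx\wedge dy}{x(1-y^2)\,y(1-x^2)}=\pm\frac{dx}{x(1-x)}\wedge\frac{dy}{y(1-y)},
\]
the canonical form of a square.
\end{Ex}

\appendix

\section{Calculations for Lemma~\ref{le:flip}}\label{app:flip}

Let $T\subset E$ be the three crossings of the flip, and let $s_1,s_2,s_3$ be the spins of the three black regions around it. Throughout, $\{j,k,l\}=\{1,2,3\}$. In the star, let $x_l$ be the weight of the edge that ends at $s_l$. In the triangle, let $y_l$ be the weight of the edge opposite to $s_l$. These two edges are crossings of the same two chords.

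After summing over the central spin of the star, the contribution of $T$ to $Z$ is proportional to $1+\sum_{j<k}w_{jk}s_js_k$, where
\[
w_{jk}=x_jx_k\quad\text{(star)},\qquad w_{jk}=\frac{y_l+y_jy_k}{1+y_1y_2y_3}\quad\text{(triangle)}.
\]
Call these two maps $\alpha$ and $\beta$. We take $W=\C^3\times(\PP^1)^{E\setminus T}$. The maps $\pi$ and $\pi'$ are $\alpha\times\mathrm{id}$ and $\beta\times\mathrm{id}$, in one order or the other, and $\Psi$ is obtained by inserting $1+\sum w_{jk}s_js_k$ in the definition of $Z$.

The maps $\alpha$ and $\beta$ are regular on $[0,1]^3$ and take nonnegative values there. The map $\Psi$ is regular at the points with finite nonnegative coordinates, since $\sum_\sigma Z(\sigma)$ is a polynomial with nonnegative coefficients and a positive constant term. This proves the regularity claims.

At the crossings of $T$, the bad facets are $x_l=0$ and $y_l=1$, as they leave a bigon. We call the other facets, $x_l=1$ and $y_l=0$, \emph{good}. The map $\alpha$ is \'etale at $(1,1,1)$, and $\beta$ is \'etale at $(0,0,0)$. So both are \'etale at the generic point of any intersection of good facets.

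\begin{itemize}
\item \emph{Facets outside $T$.} Both maps are \'etale at the generic point of the facet, and send it to the generic point of the divisor of $W$ with the same equation.
\item \emph{Good facets.} The facets $x_l=1$ and $y_l=0$ correspond to each other, and both dominate the surface $w_{jk}=w_{jl}w_{kl}$.
\item \emph{Bad facets of the star.} The facet $x_l=0$ dominates the line $w_{jl}=w_{kl}=0$. So does the face $y_j=y_k=0$, on which $w_{jk}=y_l$.
\item \emph{Bad facets of the triangle.} On $y_l=1$ we have $w_{jk}=1$ and $w_{jl}=w_{kl}=(y_j+y_k)/(1+y_jy_k)$. The same line is dominated by the face $x_j=x_k=1$, on which $w_{jl}=w_{kl}=x_l$.
\end{itemize}

So for a bad facet $F$, we take for $F'_1$ and $F'_2$ the good facets of $B_{M'}$ at the other two crossings of $T$.

It remains to compare obstructions. Let $F$ belong to $p$ and $q$, and let $r$ be the third chord, with the ends in cyclic order $p_1,q_1,r_1,p_2,q_2,r_2$. The good facet of $q$ and $r$ is the one not obstructed by $p$. It is obstructed exactly by the chords from the arc $(q_1,r_1)$ to the arc $(q_2,r_2)$. Likewise, the good facet of $p$ and $r$ is obstructed exactly by the chords from $(r_1,p_2)$ to $(r_2,p_1)$. All these chords obstruct $F$, and none of them is $r$. Hence $k(F'_1),k(F'_2)<k(F)$. \qed

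\end{document}
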